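# Excluding a tree and a complete multipartite graph: a uniform exponent for paths, and new multibounding trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyen, Scott and Seymour proved that graphs with no induced $h$-vertex path and no complete $d$-partite subgraph $K_d(t)$ have chromatic number polynomial in $t$, with degree of order $hd$. We reduce the degree to $2h-2$ for every $d$, which is optimal up to an absolute constant factor. We also prove polynomial bounds for graphs excluding a subdivided star, a double broom, or all subdivisions of any fixed tree.

## 1. Introduction

A graph is *$H$-free* if it has no induced copy of $H$. Let $K_d(t)$ be the complete $d$-partite graph with parts of size $t$. A forest $H$ is *multibounding* if, for every $d$, the $H$-free graphs with no $K_d(t)$ subgraph have chromatic number bounded by a polynomial in $t$. Nguyen, Scott and Seymour [9] conjectured that every forest is multibounding. The case $t=1$ is the Gyárfás–Sumner conjecture.

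A *broom* is obtained from a path by adding one or more leaves at one end, so every path with at least two vertices is a broom. A *double broom* is obtained by adding leaves at both ends.

### Previous results

- Paths and brooms are multibounding, and so are disjoint unions of multibounding forests [9]. For the $h$-vertex path $P_h$, the polynomial in [9] has degree of order $hd$.
- Trees of radius two are multibounding (Scott and Seymour [13]).
- For $d=2$, polynomial bounds hold for paths (Bonamy et al. [1]) and for all forests (Scott, Seymour and Spirkl [14]).
- For some trees, $\chi$ is even polynomial in the clique number $\omega$. These include double stars [15] and $P_5$ (Nguyen [7]). For $P_h$ with $h\ge6$ this is open, and the best general bound is exponential, of order $(h-3)^{\omega}$ (Oum [11]).
- Nguyen and Oum [8] proved that graphs with no induced copy of a fixed broom and no *induced* $K_d(t)$ satisfy $\chi\le C\cdot R(t,\omega+1)$. Here $R$ is the Ramsey number and $C$ depends on the two excluded graphs. For the present problem this is at least exponential in $t$.
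- The Gyárfás–Sumner conjecture holds for subdivided stars (Scott [12]) and double brooms (see [2]). Whether these trees are multibounding is asked in [9, Section 3].

### New results

A graph is *$D$-degenerate* if its vertices can be ordered so that each has at most $D$ earlier neighbours.

**Theorem 1.** Let $H$ be a path or broom with $h\ge2$ vertices, and let $d\ge1$. There is $C=C(H,d)$ such that, for all $t\ge1$, every $H$-free graph $G$ with no $K_d(t)$ subgraph has a vertex partition into at most $C$ sets, each inducing a $Ct^{2h-2}$-degenerate graph. In particular,
$$\chi(G)=O_{H,d}(t^{2h-2}).$$

Thus the exponent no longer depends on $d$. For $h\ge5$ and $d\ge2$ it cannot be less than $h/4$ (Section 6).

The proof uses a linear bound in terms of near-cliques. A nonempty vertex set $X$ is *$y$-dense* if $|X\setminus N(v)|\le y|X|$ for every $v\in X$.

**Theorem 2.** For every broom $H$ and $y\in(0,1)$ there is an integer $s=s(H,y)\ge1$ with the following property. If $n\ge1$ is an integer and $G$ is $H$-free with no $y$-dense set of at least $n$ vertices, then $V(G)$ can be partitioned into $s$ sets, each inducing an $sn$-degenerate graph.

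Our second group of results concerns other trees. The first is a reduction valid for every tree.

**Theorem 3.** Let $T$ be a tree with $h$ vertices, and let $s,t\ge1$ be integers. Suppose that $G$ is $T$-free and the common neighbourhood of every $t$ vertices has chromatic number at most $s$. Then $V(G)$ can be partitioned into $O_h(t^h)$ sets $X$ such that $\chi(N[v]\cap X)=O_h(t^{3h^2}s)$ for all $v\in X$.

**Theorem 4.**

(a) For every tree $T$ and every $d$, graphs with no induced subdivision of $T$ and no $K_d(t)$ subgraph have chromatic number bounded by a polynomial in $t$.

(b) All subdivided stars and all double brooms are multibounding.

Part (a) is a polynomial form of Scott's theorem [12]. Part (b) answers the two questions from [9].

The general conjecture remains open. The constant in Theorem 1 grows very quickly with $d$, and the degrees in Theorem 4 depend on $d$.

**Notation.** We write $\chi(X)$ for $\chi(G[X])$, $N[v]$ for $N(v)\cup\{v\}$, and $\mathrm{CN}(S)$ for the set of vertices adjacent to every vertex of $S$. Two disjoint sets are *anticomplete* if no edge joins them. Parts of a partition may be empty.

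## 2. Near-cliques: proof of Theorem 2

We use three standard results.

- **Fox–Sudakov [3].** There is an absolute constant $c_0$ such that the following holds for $0<\varepsilon<1/2$ and $\delta=2^{-c_0|H|\log^2(1/\varepsilon)}$. Every $H$-free graph $G$ has a set $U$ of at least $\delta|G|$ vertices spanning at most $\varepsilon\binom{|U|}2$ edges or at most $\varepsilon\binom{|U|}2$ non-edges.
- **Sauer–Shelah.** A family of more than $(m+1)^{h-1}$ subsets of an $m$-set *shatters* some $h$-set $J$: every subset of $J$ is the intersection of $J$ with a member of the family.
- **Turán.** A graph with $m$ vertices and average degree $a$ has a stable set of size at least $m/(a+1)$.

Throughout this section, $H$ consists of a $p$-vertex path with $r$ leaves added at one end, $h=p+r$, and $\gamma=y/8$. The graph $G$ is $H$-free and has no $y$-dense set of at least $n$ vertices. These hypotheses pass to induced subgraphs. They imply:

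**(1)** *If $|U|\ge2n$, then more than $2\gamma|U|^2$ ordered pairs in $U^2$ are equal or nonadjacent.*

Otherwise at least half the vertices $v\in U$ satisfy $|U\setminus N(v)|\le y|U|/2$, and these vertices form a $y$-dense set.

For a set $A$ of $n$ vertices, put
$$\Gamma(A)=\{v\notin A:\ |A\setminus N(v)|\le\gamma n\}.$$
The next lemma lets us replace a large set $A$ by a bounded number of its vertices. It uses the double-sampling argument for $\varepsilon$-nets [6].

**Lemma 5.** There are positive integers $k,K$, depending only on $H$ and $y$, such that every set $W$ of at least $Kn$ vertices contains

(i) a stable set of size $h$, and

(ii) an $n$-set $A$ and a nonempty $S\subseteq A$ with $|S|\le k$ and $|\mathrm{CN}(S)\setminus\Gamma(A)|\le Kn$.

*Proof.* Let $\varepsilon=(2k+1)^{-h}/4$, and let $\delta$ be given by the Fox–Sudakov theorem. Since $1/(\varepsilon\delta)=2^{O_h(\log^2k)}$, we can choose $k$ so large that
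$$\gamma k\ge16,\qquad \varepsilon\le\gamma,\qquad 2^{\gamma k/2}/4\ge q:=\lceil1/(\varepsilon\delta)\rceil.$$
Put $K=\max(q,2^{k+1}+1)$. We have:

**(2)** *Every set of at least $qn$ vertices contains a set $U$ with $|U|\ge n/\varepsilon$ spanning at most $\varepsilon\binom{|U|}2$ edges.*

Indeed, the other Fox–Sudakov outcome would have at most $\varepsilon|U|^2+|U|\le2\gamma|U|^2$ equal or nonadjacent pairs, contrary to (1).

Apply (2) to $W$. Turán's theorem gives a stable set of size at least $1/(2\varepsilon)\ge h$, proving (i). By averaging, $W$ also contains an $n$-set $A$ spanning at most $\varepsilon\binom n2$ edges. Suppose that no $S\subseteq A$ satisfies (ii).

Choose $x=(x_1,\dots,x_{2k})$ uniformly from $A^{2k}$. Call $x$ *stable* if no two entries are adjacent. This fails with probability at most $\varepsilon\binom{2k}2\le1/8$.

The *trace* of $z\notin A$ is $\{i:x_i\notin N(z)\}$. Call a set of indices *popular* if it has size at least $\gamma k/2$ and is the trace of at least $n$ vertices outside $A$.

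Fix $x_1,\dots,x_k$. By assumption, the set
$$Z=\mathrm{CN}(\{x_1,\dots,x_k\})\setminus(A\cup\Gamma(A))$$
has at least $2^{k+1}n$ vertices. The trace of each $z\in Z$ lies in $\{k+1,\dots,2k\}$, and its size is binomial with mean more than $\gamma k$. By Chebyshev's inequality, this size is below $\gamma k/2$ with probability at most $4/(\gamma k)\le1/4$. So with probability at least $1/2$, at least half the vertices of $Z$ have traces of size at least $\gamma k/2$. In that event one of these traces is popular.

Hence, with probability at least $1/4$, the tuple $x$ is stable and some popular set lies in $\{k+1,\dots,2k\}$. Now exchange $x_i$ and $x_{k+i}$ with probability $1/2$, independently for each $i\le k$. This preserves the distribution of $x$, and moves a given index set $I$ into $\{k+1,\dots,2k\}$ with probability at most $2^{-|I|}$. Therefore some stable $x$ has at least $2^{\gamma k/2}/4\ge q$ popular sets. Fix such an $x$.

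Take $n$ vertices with each of $q$ popular traces, and apply (2) to these $qn$ vertices to obtain $U$. Add to $G[U]$ all edges between vertices with the same trace. The resulting graph has average degree at most $\varepsilon|U|+n-1\le2\varepsilon|U|-1$. Thus $G$ has a stable set $Q$, disjoint from $A$, consisting of at least $1/(2\varepsilon)>(2k+1)^h$ vertices with distinct traces.

These traces shatter an $h$-set of indices, which we identify with $V(H)$. The corresponding vertices $x_j$ are distinct. Let $(H_1,H_2)$ be a bipartition of $H$. For each $u\in H_2$ choose $z_u\in Q$ such that, for $j\in V(H)$, the vertex $z_u$ is adjacent to $x_j$ exactly when $j\in N_H[u]$. The vertices $z_u$ are distinct, and together with the $x_j$ for $j\in H_1$ they induce $H$. This is a contradiction. ∎

The next lemma is a version for degeneracy of the theorem of Girão and Narayanan [4] on highly connected subgraphs. As usual, a $\kappa$-connected graph has more than $\kappa$ vertices.

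**Lemma 6.** Let $s,\kappa\ge1$. Suppose that every $\kappa$-connected induced subgraph of a graph $F$ can be partitioned into $s$ induced $D$-degenerate subgraphs. Then $F$ can be partitioned into $s$ induced $(D+4\kappa)$-degenerate subgraphs.

*Proof.* We prove the following by induction on $|J|$. Let $J$ be an induced subgraph of $F$, let $w:V(J)\to\{0,\dots,\kappa\}$ have total at most $2\kappa^2$, and put $Z=w^{-1}(\kappa)$. Then $V(J)\setminus Z$ can be ordered and assigned $s$ colours so that each of its vertices $v$ satisfies
$$w(v)+|N(v)\cap Z|+\#\{\text{earlier neighbours of }v\text{ with its colour}\}\le D+4\kappa.$$
The lemma is the case $J=F$, $w=0$.

Since $|Z|\le2\kappa$, the assertion holds if $J$ is $\kappa$-connected or $|J|\le\kappa$. Otherwise, partition $V(J)$ into $A,S,B$, where $|S|<\kappa$ and $A,B$ are nonempty and anticomplete. We may assume that $A$ has total weight at most $\kappa^2$.

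On $J-A$ use the weights $w'(v)=\min(\kappa,\,w(v)+|N(v)\cap Z\cap A|)$. Deleting $A$ removes weight at least $\kappa|Z\cap A|$, and we add at most $|S||Z\cap A|$. On $J-B$ use weight $\kappa$ on $S$ and $w$ on $A$. Both totals are at most $2\kappa^2$, so induction applies to both graphs.

Let $P=\{v\in S:w(v)<\kappa=w'(v)\}$. Put $P$ first, ordered and coloured arbitrarily. Follow it by the ordered and coloured vertices obtained from $J-A$, and then by those obtained from $J-B$. For $v\in P$, the displayed sum is at most $\kappa+2\kappa+\kappa$. For any other vertex, it is at most the corresponding sum in its inductive instance. ∎

Let $\mu(X)$ be the least integer $s\ge0$ such that $X$ can be partitioned into $s$ sets inducing $sn$-degenerate graphs. The function $\mu$ is monotone and subadditive, and $\mu(X)\le\lceil|X|/n\rceil$. Lemma 6 gives, for positive integers $a,b$:

**(3)** *If $\mu(X)>a+4b$, then $X$ contains a set $Y$ with $G[Y]$ $bn$-connected and $\mu(Y)>a$.*

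We can now run the balloon argument of [9], losing only a constant factor at each step.

**Lemma 7.** Let $k,K$ be as in Lemma 5, and let $s\ge1$ be an integer. Suppose that every set of at least $Kn$ vertices contains a nonempty set $S$ with $|S|\le k$ and $\mu(\mathrm{CN}(S))\le s$. Then $\mu(G)$ is bounded in terms of $p,k,K,s$.

*Proof.* Put $\kappa=Kn$. Every set $Y$ is covered by $\mathrm{CN}(S)$ and the sets $Y\setminus N(u)$ for $u\in S$. Hence:

**(4)** *If $\mu(Y)>kq+s$, then fewer than $\kappa$ vertices $u$ satisfy $\mu(Y\setminus N(u))\le q$.*

A *$j$-balloon* is a triple $(P,v,Y)$ such that:

- $P$ is an induced path with at least $j$ vertices and an end $v$;
- $G[Y]$ is $\kappa$-connected and $Y\cap V(P)=\{v\}$;
- $P-v$ is anticomplete to $Y\setminus\{v\}$.

Its *value* is $\mu(Y\setminus N[v])$. There is no $p$-balloon. Indeed, $v$ would have at least $\kappa$ neighbours in $Y$, and by Lemma 5(i) these include a stable $r$-set. With the last $p$ vertices of $P$, this gives $H$.

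Define $a_p=1$ and $a_j=k(a_{j+1}+2K+1)+s+12K$ for $1\le j<p$. Suppose that $\mu(G)>k(a_1+1)+s+4K$. By (3) and (4), there is a $1$-balloon of value more than $a_1$, whose path is a single vertex. To obtain a contradiction, it suffices to turn a $j$-balloon $(P,v,Y)$ of value more than $a_j$, where $j<p$, into a $(j+1)$-balloon of value more than $a_{j+1}$.

Put $q=a_{j+1}+2K+1$. By (3), there is a $3\kappa$-connected set $Y'\subseteq Y\setminus N[v]$ with $\mu(Y')>kq+s$. Let
$$X=\{u:\mu(Y'\setminus N(u))\le q\}.$$
Then $|X|<\kappa$ by (4), and $v\notin X$. So $Y''=Y'\setminus X$ is $2\kappa$-connected and $G[Y\setminus X]$ is connected. Let $Q$ be a shortest path in $G[Y\setminus X]$ from $v$ to $Y''$. Let its last two vertices be $u,w$, with $w\in Y''$. Then $u\ne v$, and $P\cup Q$ is an induced path.

If $u$ has at least $\kappa$ neighbours in $Y''$, take $((P\cup Q)-w,\ u,\ Y''\cup\{u\})$. Otherwise take $(P\cup Q,\ w,\ (Y''\setminus N(u))\cup\{w\})$. In either case we obtain a $(j+1)$-balloon. We have discarded fewer than $2\kappa$ vertices of $Y'$, and $u,w\notin X$, so its value exceeds $q-2K-1=a_{j+1}$. ∎

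**Proof of Theorem 2.** A *chain of length $j$* is a sequence of $n$-sets $A_1,\dots,A_j$ with $A_b\subseteq\Gamma(A_a)$ whenever $a<b$. There is no chain of length $m=\lceil1/\gamma\rceil$. Its union would have at most $mn^2+\gamma m^2n^2\le2\gamma(mn)^2$ equal or nonadjacent pairs, contrary to (1).

We show by induction on $j$ that if $G$ has no chain of length $j$, then $\mu(G)\le s_j$, where $s_j$ depends only on $H,y,j$. We can take $s_1=1$.

Suppose that $G$ has no chain of length $j+1$. For every $n$-set $A$, the graph $G[\Gamma(A)]$ has no chain of length $j$, so $\mu(\Gamma(A))\le s_j$. By Lemma 5(ii), the hypothesis of Lemma 7 holds with $s=s_j+K$. That lemma supplies $s_{j+1}$. Finally, take $s(H,y)=s_m$. ∎

## 3. The uniform exponent: proof of Theorem 1

It remains to bound the size of a dense set. We first show that a dense set cannot contain a well-spread family of sparse subsets unless it contains every small graph.

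**Lemma 8.** For all integers $h\ge2$ and $L\ge1$ there is $c=c(h,L)>0$ with the following property. Let $t,D\ge1$ be integers, and let $B$ be a $c$-dense set in a graph $G$, with $c|B|\ge\max(t^h,Dt)$. Let $(K_x:x\in I)$ be a nonempty finite family of subsets of $B$, each inducing a $D$-degenerate graph. Suppose that every $t$-subset of $B$ meets $K_x$ for at least $|I|/L$ indices $x$. Then $G[B]$ contains every $h$-vertex graph as an induced subgraph.

*Proof.* Put $R=2hL$, $\eta=(4L)^{-h}$ and $c=\eta^{h^h}/(4Rh^2)$. Let $a=(a_j:j\in\mathbb Z_h)$ be uniform in $I^h$.

*Step 1: a well-distributed way of choosing a vertex in $\bigcap_jK_{a_j}$.* Consider functions $w:I^h\times B\to[0,1]$ that vanish unless $b\in\bigcap_jK_{a_j}$, and that satisfy

- (A) $f(a):=\sum_bw(a,b)\le1$ for all $a$;
- (B) $\mathbb E\,w(a,b)\le1/|B|$ for all $b$;
- (C) $\mathbb E[w(a,b)\mid a_j=x]\le Rt/|B|$ for all $b,j,x$.

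By compactness we can choose $w$ to maximise $\mathbb Ef$. We claim that $\mathbb Ef\ge\eta$. Suppose not.

The set $B_0$ of vertices for which (B) is strict then has size more than $|B|/2\ge(4Lt)^h$. Obtain $K'_x$ from $K_x$ by deleting every $b$ for which (C) is tight at $(b,j,x)$ for some $j$. By (B), for fixed $b$ and $j$, condition (C) is tight for at most $|I|/(Rt)$ indices $x$. So every $t$-subset of $B$ meets $K'_x$ for at least $|I|(1/L-h/R)=|I|/(2L)$ indices.

Let $Z\subseteq B$ with $|Z|\ge t$. A random $t$-subset of $Z$ meets $K'_x$ with probability at most $t|Z\cap K'_x|/|Z|$. Hence at least $|I|/(4L)$ indices $x$ satisfy $|Z\cap K'_x|\ge|Z|/(4Lt)$.

Apply this $h$ times, starting from $B_0$. We find that at least an $\eta$ fraction of the tuples $a$ have a vertex $b\in B_0\cap\bigcap_jK'_{a_j}$. Since $\mathbb Ef<\eta$, one of these tuples has $f(a)<1$. We can then increase $w(a,b)$, a contradiction.

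*Step 2: the embedding.* Let $F$ be a graph on $\mathbb Z_h=\{0,\dots,h-1\}$. Choose independent uniform variables $\xi_{j,u}\in I$ for $j,u\in\mathbb Z_h$. For each $u\in V(F)$ define a tuple $a^u$ as follows. If $v=j-u$ is different from and nonadjacent to $u$, put $a^u_j=\xi_{j,\min(u,v)}$. Otherwise put $a^u_j=\xi_{j,u}$. Tuples of adjacent vertices share no variable, and tuples of distinct nonadjacent vertices share exactly one.

Given these tuples, independently for each $u$, let $b_u=b$ with probability $w(a^u,b)$, and leave $b_u$ undefined with the remaining probability. The probability that all $b_u$ are defined is
$$\mathbb E\prod_uf(a^u)\ \ge\ \mathbb E\prod_{(u_0,\dots,u_{h-1})\in\mathbb Z_h^h}f(\xi_{0,u_0},\dots,\xi_{h-1,u_{h-1}})\ \ge\ \eta^{h^h}.$$
The first inequality uses $0\le f\le1$. The second is Jensen's inequality, applied once for each coordinate.

If $uv\in E(F)$, then $b_u,b_v$ are independent. By (B) and the density of $B$, the probability that both are defined and they are equal or nonadjacent is at most $c$.

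If $u,v$ are distinct and nonadjacent, condition on their shared variable being $x$. Then $b_u,b_v$ are independent and lie in $K_x$ when defined. By (C), each takes any given value with probability at most $Rt/|B|$. Using a degeneracy ordering of $K_x$, the probability that both are defined and they are equal or adjacent is at most $(2D+1)Rt/|B|\le3Rc$.

Since $3Rc\binom h2<\eta^{h^h}$, some outcome is an induced copy of $F$. ∎

The path-building scheme in the next proof is modelled on the dense case in [10]. Lemma 8 and Theorem 2 supply the dense sets inside non-neighbourhoods that it needs.

**Lemma 9.** For every $h$-vertex broom $H$ and every $d\ge1$, there are $y\in(0,1)$ and an integer $C$ with the following property. For all $t\ge1$, an $H$-free graph $G$ with no $K_d(t)$ subgraph has no $y$-dense set of at least $Ct^{2h-2}$ vertices.

*Proof.* Write $h=p+r$ as before, with $r\ge1$. Call a set $B$ *reduced* if every $t$-subset of $B$ has at most $|B|/2$ common neighbours in $B$.

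Every set $X$ contains a reduced set of size at least $2^{-d}|X|$. To see this, repeatedly pass to the common neighbourhood, within the current set, of a $t$-subset violating the definition. Doing so $d$ times would give $K_d(t)$. If $X$ is $y'$-dense, the resulting reduced set is $2^dy'$-dense.

Put $y_p=1/32$, and for $j=p-1,\dots,0$ define
$$s_j=s(H,2^{-d}y_{j+1}),\qquad c_j=c(h,6s_j),\qquad y_j=\min(c_j,1/32),$$
using Theorem 2 and Lemma 8. Put $y=2^{-d}y_0$, $\beta_0=2^{-d}$ and $\beta_{j+1}=\beta_jc_j/(2^{d+1}s_j)$. Choose $C$ so that $\beta_jC\ge\max(s_j/c_j,\,2d^h)$ for all $j<p$.

Suppose that $X$ is $y$-dense and $|X|\ge Ct^{2h-2}$. For $j=0,\dots,p$ we construct an induced path $v_1\cdots v_j$ and nonempty sets $A_j,B_j$ disjoint from it, such that:

1. $B_j$ is anticomplete to the path, and if $j\ge1$ then every vertex of $A_j$ has $v_j$ as its unique neighbour on the path;
2. $B_j$ is reduced and $y_j$-dense, and $|B_j|\ge\beta_jCt^{2h-2-j}$;
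3. $|A_j\setminus N(b)|\le|A_j|/24$ for all $b\in B_j$;
4. every $t$-subset of $B_j$ has at most $2|A_j|/3$ common neighbours in $A_j$.

For $j=0$, take the empty path and let $A_0=B_0$ be a reduced subset of $X$ of size at least $2^{-d}|X|$.

Suppose the construction has reached $j<p$. Since $j\le h-2$, we have $c_j|B_j|\ge s_jt^h$. For $a\in A_j$ put $K_a=B_j\setminus N(a)$, and let
$$A^*=\{a\in A_j:|K_a|\le|B_j|/4\}.$$
By property 3 and double counting, $|A_j\setminus A^*|\le|A_j|/6$. By property 4, every $t$-subset of $B_j$ therefore meets $K_a$ for at least $|A_j|/6$ vertices $a\in A^*$.

Put $n=\lfloor c_j|B_j|/(s_jt)\rfloor\ge1$. We claim that, for some $a\in A^*$, the set $K_a$ contains a $2^{-d}y_{j+1}$-dense set $X'$ of at least $n$ vertices. Otherwise Theorem 2 partitions each of these sets $K_a$ into $s_j$ parts inducing $s_jn$-degenerate graphs. The family of all $s_j|A^*|$ parts satisfies Lemma 8 with $L=6s_j$ and $D=s_jn$. So $G$ contains an induced $H$, a contradiction.

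Note that $a\notin X'$, because $a$ has no neighbour in $X'$. Put $v_{j+1}=a$ and $A_{j+1}=B_j\cap N(a)$, and let $B_{j+1}$ be a reduced subset of $X'$ of size at least $2^{-d}|X'|$. Property 1 is immediate, and property 2 follows from $n\ge c_j|B_j|/(2s_jt)$. Properties 3 and 4 hold because $|A_{j+1}|\ge3|B_j|/4$ and $B_j$ is $\frac1{32}$-dense and reduced. This completes the construction.

Finally, $|A_p|\ge3|B_{p-1}|/4\ge(dt)^h$. Since $G$ has no clique of size $dt$, the Erdős–Szekeres bound $R(r,dt)\le(dt)^{r-1}$ gives a stable $r$-set in $A_p$. Together with the path it induces $H$, a contradiction. ∎

**Proof of Theorem 1.** Take $y,C$ from Lemma 9, and apply Theorem 2 with $n=Ct^{2h-2}$. ∎

## 4. A reduction for every tree: proof of Theorem 3

The argument is related to the tree-growing method of [14], but measures branching by chromatic number.

Put $q_0=0$ and $q_r=(q_{r-1}+1)t$, and let
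$$q=q_h\le ht^h,\qquad\lambda=2q+1,\qquad M=s+hq.$$
Let $X\subseteq V(G)$, and let $m\ge1$ be an integer. Every vertex of $G$ is *$(0,m)$-rich in $X$*. For $r\ge1$, a vertex $v$ of $G$ is *$(r,m)$-rich in $X$* if the set
$$R_{r,m}(v,X)=\{x\in X\cap N(v):\ x\text{ is }(r-1,m)\text{-rich in }X\setminus N[v]\}$$
has chromatic number at least $m$. Richness is preserved when $m$ decreases.

**Claim A.** *Let $r\le h$ and $m\ge s$. If $v$ is $(r,\lambda m)$-rich in $X$, then $v$ is $(r,m)$-rich in $X\setminus N[u]$ for all but at most $q_r$ vertices $u$ of $G$.*

*Proof.* We use induction on $r$; the case $r=0$ is trivial. Let $r\ge1$, and suppose that $U$ is a set of $q_r$ exceptional vertices. Split $U$ into $q_{r-1}+1$ groups of size $t$.

Let $B=R_{r,\lambda m}(v,X)$ and $x\in B\setminus U$. By induction, there is a group such that $x$ is $(r-1,m)$-rich in $X\setminus(N[v]\cup N[u])$ for every $u$ in that group. So either $x$ is adjacent to the whole group, or $x\in R_{r,m}(v,X\setminus N[u])$ for some $u\in U$. Each set of the latter kind has chromatic number at most $m-1$. Therefore
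$$\chi(B)\le q_r+(q_{r-1}+1)s+q_r(m-1)\le2qm<\lambda m,$$
a contradiction. ∎

**Claim B.** *No vertex is $(h,\lambda^hM)$-rich in $V(G)$.*

*Proof.* Suppose that $x_1$ is such a vertex. Number $V(T)$ as $1,\dots,h$ so that each $i>1$ has exactly one earlier neighbour, its parent. Let $d_i$ be the distance from $1$ to $i$.

For $j=1,\dots,h$ we find an induced copy $x_1,\dots,x_j$ of $T[\{1,\dots,j\}]$ such that each $x_i$ is $(h-d_i,\lambda^{h-j}M)$-rich in
$$X_i^j=V(G)\setminus\bigcup_{l\le j,\ l\ne i}N[x_l].$$
This holds for $j=1$. Given it for $j<h$, let $i$ be the parent of $j+1$. The set $R_{h-d_i,\lambda^{h-j}M}(x_i,X_i^j)$ has at least $M>hq$ vertices. Choose $x_{j+1}$ in this set, avoiding the exceptions given by Claim A for each of $x_1,\dots,x_j$.

The only neighbour of $x_{j+1}$ in the existing copy is $x_i$. The old vertices retain the required richness by Claim A. The new vertex has the required richness in $X_i^j\setminus N[x_i]=X_{j+1}^{j+1}$. At $j=h$ we have an induced $T$, a contradiction. ∎

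For $0\le r\le h$, put $m_r=\lambda^{2h-r}M$, and let $W_r$ be the set of vertices that are $(r,m_r)$-rich in $V(G)$. Then $W_0=V(G)$, and $W_h=\emptyset$ by Claim B. So the $h$ sets $W_r\setminus W_{r+1}$ cover $V(G)$.

Fix $r<h$. By Claim A, each $x\in W_r$ has a set $E_x$ of at most $q$ vertices such that $x$ is $(r,m_{r+1})$-rich in $V(G)\setminus N[u]$ whenever $u\notin E_x$. A digraph with outdegrees at most $q$ is $(2q+1)$-colourable. So we can partition $W_r\setminus W_{r+1}$ into $\lambda$ sets $X$ such that $u\notin E_x$ for all distinct $u,x\in X$.

For $u\in X$ we then have $N(u)\cap X\subseteq R_{r+1,m_{r+1}}(u,V(G))$. Since $u\notin W_{r+1}$, this set has chromatic number less than $m_{r+1}$. Thus
$$\chi(N[u]\cap X)\le\lambda^{2h}M=O_h(t^{3h^2}s).$$
There are $h\lambda=O_h(t^h)$ sets in all, and we may shrink them to be disjoint. This proves Theorem 3. ∎

## 5. Subdivisions and double brooms: proof of Theorem 4

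Let $B_G(v,r)$, or $B(v,r)$, be the set of vertices at distance at most $r$ from $v$. A hereditary class is *polynomially $r$-controlled* if there is an integer $c\ge1$ such that, for every $G$ in the class and every integer $\rho\ge2$,
$$\chi(B_G(v,r))\le\rho\ \text{ for all }v\quad\Longrightarrow\quad\chi(G)\le\rho^c.$$

**Lemma 10.** Let $T$ be a tree, and let $\mathcal C$ be a polynomially $1$-controlled hereditary class of $T$-free graphs. For every $d$ there is a polynomial $f_d$ such that every $G\in\mathcal C$ with no $K_d(t)$ subgraph has $\chi(G)\le f_d(t)$.

*Proof.* Take $f_1(t)=t$. For $d>1$, the common neighbourhood of any $t$ vertices has no $K_{d-1}(t)$ subgraph. So Theorem 3 applies with $s=f_{d-1}(t)$ and $h=|T|$. Applying control to each part gives $\chi(G)=O\big(t^h(t^{3h^2}f_{d-1}(t))^c\big)$. ∎

### 5.1 Subdivisions of trees

We follow Scott's strategy [12] of considering the chromatic numbers of balls, while keeping every bound polynomial.

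Fix $h\ge2$. A *$0$-tree at $v$* is an induced path with an end $v$. A *$(b+1)$-tree at $v$* is an induced tree whose vertices are partitioned into a path from $v$ to some vertex $w$, and $h$ $b$-trees, each at a neighbour of $w$. Paths here may have just one vertex. Extending a $b$-tree at $v$ by a pendant path from $v$ to $u$, so that the result is an induced tree, gives a $b$-tree at $u$.

An $h$-tree contains an induced subdivision of the complete $h$-ary tree of height $h$, and hence of every tree with at most $h$ vertices. Let $\mathcal C_h$ be the class of graphs containing no $h$-tree.

**Lemma 11.** The class $\mathcal C_h$ is polynomially $r$-controlled for some $r$.

*Proof.* Put $R_0=1$ and $R_{b+1}=7R_b+8$. Let $G\in\mathcal C_h$, and suppose that all balls of radius $R_h$ have chromatic number at most $\rho$, where $\rho\ge2$.

Call $z$ a *$b$-hub* if, for every $v\in B(z,R_b)$, there is a $b$-tree at $v$ inside $\{v\}\cup B(z,R_b-1)$. Every vertex is a $0$-hub, and no vertex is an $h$-hub. It therefore suffices to show, for each $b<h$, that the $b$-hubs which are not $(b+1)$-hubs induce a graph with chromatic number polynomial in $\rho$.

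Put
$$R=R_b,\qquad\ell=2R_{b+1},\qquad Q=5h\ell\rho^\ell,\qquad q=\ell Q^\ell+2.$$
Let $Z$ be a maximal set of $b$-hubs with pairwise distances more than $2R+2$. Call a vertex *crowded* if at least $q$ members of $Z$ lie within distance $6R+7$ of it.

Assign each uncrowded $b$-hub to a member of $Z$ within distance $2R+2$. Each resulting cell has chromatic number at most $\rho$. If an edge joins two cells, then every vertex of either cell is within distance $6R+7$ of both their centres. So each cell is adjacent to fewer than $q$ others, and the uncrowded $b$-hubs can be coloured with $q\rho$ colours.

It remains to show that every crowded vertex $x$ is a $(b+1)$-hub. Let $v\in B(x,R_{b+1})$, and put $J=G[\{v\}\cup B(x,R_{b+1}-1)]$. Fix a proper $\rho$-colouring of $J$. The *level* of a vertex of $J$ is its distance from $v$ in $J$; this is at most $\ell$.

The graph $J$ contains $q$ pairwise anticomplete balls $B_G(z,R)$ with $z\in Z$. At most one contains $v$. So for some $k$ with $1\le k\le\ell$, more than $Q^\ell$ of these balls have distance $k$ from $v$ in $J$. Keep only those balls. A vertex *serves* a ball if it lies on a shortest path in $J$ from $v$ to that ball.

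Choose a vertex $w$ with level $a\le k$ as large as possible, subject to serving more than $Q^{k-a}$ balls. The vertex $v$ qualifies, so $w$ exists. A vertex of level $k$ serves at most one ball, so $a<k$. Put $n=Q^{k-a-1}$. Then $w$ serves more than $Qn$ balls, and every vertex of greater level serves at most $n$.

Fix a shortest path $P$ in $J$ from $v$ to $w$. For each ball $B$ served by $w$, extend $P$ to a shortest path to $B$, and let $P_B$ be the part after $w$. At least $Qn/\rho^\ell$ of the paths $P_B$ have the same sequence of colours.

Among the corresponding balls, draw an arc $B\to B'$, for $B'\ne B$, if some vertex of $P_B$ serves $B'$, belongs to $B'$, or has a neighbour in $B'$. No vertex is within distance $R+1$ of two members of $Z$, so all outdegrees are at most $\ell(n+1)\le2\ell n$. This digraph is $5\ell n$-colourable. Hence there are $Q/(5\ell\rho^\ell)=h$ balls with no arcs between them.

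Their paths $P_B$ are pairwise anticomplete. An edge within a level is excluded by the colouring. A common vertex, or an edge between consecutive levels, would make a vertex of one path serve the other ball.

For each of these balls $B=B_G(z,R)$, let $v_B$ be the last vertex of $P_B$. Since $z$ is a $b$-hub, there is a $b$-tree at $v_B$ inside $\{v_B\}\cup B_G(z,R-1)$. All neighbours of its vertices other than $v_B$ lie in $B$, and $v_B$ is the only vertex of $B$ on $P$ or on any of the $h$ chosen paths. So $P$, the paths $P_B$ and these $b$-trees form a $(b+1)$-tree at $v$ in $J$. ∎

**Lemma 12.** If $r\ge2$ and $\mathcal C_h$ is polynomially $r$-controlled, then it is polynomially $(r-1)$-controlled.

*Proof.* Let $c$ be the exponent for $r$-control. Let $G\in\mathcal C_h$, and suppose that all balls of radius $r-1$ have chromatic number at most $\rho$, where $\rho\ge2$. The same bound holds in every induced subgraph. Put $Q=h\rho$ and $n_0=M_0=1$, and define
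$$n_{b+1}=1+h(n_b+r),\qquad M'_b=(2M_b)^c+Q(n_b+r)\rho+1,\qquad M_{b+1}=Q(M'_b+\rho)+\rho.$$
We prove the following by induction on $b$.

**(5)** *If $J$ is an induced subgraph of $G$ and $\chi(B_J(z,r))\ge M_b$, then $J$ contains a $b$-tree at $z$ with at most $n_b$ vertices.*

This suffices: it gives $\chi(G)\le M_h^c$, and $M_h$ is polynomial in $\rho$.

The case $b=0$ is trivial. Assume (5) for $b$, and suppose that $\chi(B_J(z,r))\ge M_{b+1}$. Distances below are in $J$. Let $L_i$ be the set of vertices at distance $i$ from $z$, so that $\chi(L_r)\ge Q(M'_b+\rho)$.

Order $L_1$. For $u\in L_r$, let $a(u)$ be the first vertex of $L_1$ at distance $r-1$ from $u$. Each fibre of $a$ has chromatic number at most $\rho$. So we can greedily choose intervals $I_1<\dots<I_Q$ of $L_1$ such that each $Y_j=a^{-1}(I_j)$ has chromatic number at least $M'_b$.

For $j=Q,Q-1,\dots,1$ we construct a $b$-tree $F_j$ with at most $n_b+r$ vertices. Obtain $Y$ from $Y_j$ by deleting all vertices within distance $r-1$ of $F_{j+1}\cup\dots\cup F_Q$. Then $\chi(Y)>(2M_b)^c$. By $r$-control, some $u\in Y$ satisfies $\chi(B_{J[Y]}(u,r))>2M_b$.

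Choose a shortest path $z,x_1,\dots,x_{r-1},u$ with $x_1=a(u)$. Put
$$x=x_{r-1},\qquad J_1=J[Y\cup\{x\}],\qquad J_2=J[(Y\setminus N(x))\cup\{u\}].$$
A path from $u$ in $J[Y]$ either lies in $J_2$ or contains a neighbour of $x$ other than $u$. Hence
$$B_{J[Y]}(u,r)\subseteq B_{J_1}(x,r)\cup B_{J_2}(u,r).$$
By induction, there is a $b$-tree with at most $n_b$ vertices, either at $x$ in $J_1$ or at $u$ in $J_2$. Adding $x_1,\dots,x_{r-1}$ gives a $b$-tree $F_j$ at $x_1$. Its only vertex in $L_1$ is $x_1$.

Compare $F_j$ with $F_i$ for $i>j$. Every vertex of $F_j-x_1$ is within distance $r-2$ of $Y$, so $F_j-x_1$ is anticomplete to $F_i$. Also $x_1\notin V(F_i)$. Every vertex of $F_i$ in $L_2$ is within distance $r-2$ of some $u'\in Y_i$. It cannot be adjacent to $x_1$, since $a(u')$ is later than $x_1$. So the only possible edge between $F_j$ and $F_i$ joins their vertices in $L_1$.

Since $\chi(L_1)\le\rho$ and $Q=h\rho$, some $h$ of the trees $F_j$ are pairwise anticomplete. Together with $z$ they form the required $(b+1)$-tree. ∎

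### 5.2 Double brooms

**Lemma 13.** For every double broom $H$, the class of $H$-free graphs is polynomially $1$-controlled.

*Proof.* By enlarging $H$, we may assume that it consists of a $k$-vertex path with $\ell\ge1$ leaves added at each end. If $k\le2$, then $H$ is a star or double star, and $H$-free graphs have chromatic number polynomial in their clique number [15]. So assume that $k\ge3$.

Let $G$ be $H$-free with $\chi(N[v])\le\rho$ for all $v$. A *$j$-broom at $v$* is an induced tree consisting of a path $v=v_1,\dots,v_j$ with $\ell$ leaves added at $v_j$. Put $a_1=\ell\rho$ and $a_{j+1}=1+\rho a_j$. We first prove:

**(6)** *Suppose that $U$ has an ordered partition into parts of chromatic number at most $g$, and $\chi(U)>ga_j$. Then $G[U]$ contains a $j$-broom at some $v$ whose other vertices all lie in strictly later parts than $v$.*

Colour each part with $g$ colours and keep a colour class of largest chromatic number. In this way we may assume that the parts are stable and $\chi(U)>a_j$.

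If $j=1$, some vertex has at least $\ell\rho$ neighbours in later parts, since otherwise $G[U]$ is $(\ell\rho-1)$-degenerate. These neighbours include a stable $\ell$-set.

If $j>1$, list $U$ in the order of its parts, and greedily choose a maximal stable set $z_1,z_2,\dots$. Put each other vertex in new part $i$, where $z_i$ is its first neighbour in this stable set. That vertex lies in a strictly later old part than $z_i$. The new parts have chromatic number at most $\rho$, and their union has chromatic number more than $\rho a_{j-1}$.

By induction there is a $(j-1)$-broom at a vertex in some new part $i$, with all its other vertices in later new parts. These other vertices are nonadjacent to $z_i$, and the whole broom lies in later old parts than $z_i$. Adding $z_i$ proves (6).

Now repeatedly choose an induced star $S_i\cong K_{1,2\ell}$ in the remaining graph, and delete the set $X_i$ consisting of $S_i$ and all its remaining neighbours. Then $\chi(X_i)\le(2\ell+1)\rho$, and $S_i$ is anticomplete to every later $X_{i'}$. The union of the stars is bipartite. The final remaining graph has maximum degree less than $2\ell\rho$.

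For each $u\in X_i\setminus V(S_i)$, the set $V(S_i)\cup\{u\}$ contains a $j$-broom at $u$ for some $j\in\{1,2,3\}$:

- if $u$ is adjacent to at least $\ell$ leaves, take $j=1$;
- otherwise, if $u$ is adjacent to the centre, take $j=2$, using $\ell$ leaves nonadjacent to $u$;
- otherwise take $j=3$, going through an adjacent leaf to the centre and using $\ell$ leaves nonadjacent to $u$.

Let $U_j$ be the set of vertices assigned the value $j$. Suppose that $\chi(U_j)>(2\ell+1)\rho\,a_{k+1-j}$. By (6), there is a $(k+1-j)$-broom at some $u\in U_j\cap X_i$ whose other vertices lie in later sets $X_{i'}$. Together with the $j$-broom at $u$ in $V(S_i)\cup\{u\}$, it induces $H$, a contradiction. Therefore
$$\chi(G)\le2+2\ell\rho+3(2\ell+1)\rho\,a_k,$$
which is polynomial in $\rho$. ∎

**Proof of Theorem 4.** Graphs with no induced subdivision of $T$ are $T$-free and belong to $\mathcal C_h$, where $h=\max(2,|T|)$. By Lemmas 11 and 12, their class is polynomially $1$-controlled. Lemma 10 gives (a).

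Every subdivision of a subdivided star $T$ contains $T$ as an induced subgraph, so (a) shows that subdivided stars are multibounding. Lemmas 10 and 13 give the result for double brooms. ∎

## 6. The exponent in Theorem 1 has the right order

The following is the standard deletion argument. Let $H$ be a forest with $h\ge5$ vertices, and put $s=\lceil h/2\rceil\ge3$. Then $H$ has a stable set of size $s$.

For large $n$, let $F$ be the random graph on $n$ vertices with edge probability $\pi=n^{-2/s}$, and put $t=\lceil3\pi^{-1}\ln n\rceil$. The expected number of $s$-cliques is at most $n/s!\le n/6$. The probability that two anticomplete $t$-sets exist is at most $n^{2t}e^{-\pi t^2}\le n^{-t}$. So some outcome has at most $n/2$ cliques of size $s$ and no two anticomplete $t$-sets.

Delete a vertex from each $s$-clique, and let $G$ be the complement of the remaining graph. Then $G$ has no stable $s$-set, so it is $H$-free. It has no $K_2(t)$ subgraph, and hence no $K_d(t)$ subgraph for any $d\ge2$. Finally,
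$$\chi(G)\ge\frac n{2s}=t^{s/2-o(1)}\ge t^{h/4-o(1)}.$$
Thus, for paths and brooms with $h\ge5$ vertices and for every $d\ge2$, the optimal exponent lies between $h/4$ and $2h-2$.
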